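\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\SB}{\operatorname{SB}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Indecomposable algebras over function fields]{Indecomposable Algebras of Exponent $2$ over Function Fields}
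\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a function field in $d$ variables over an algebraically closed field of characteristic zero. We prove that $F$ carries an indecomposable algebra of degree $8$ and exponent $2$ if and only if $d\geq 4$. We also prove that some division algebra of exponent $2$ over $F$ has a quadratic subfield lying in no quaternion subalgebra if and only if $d\geq 3$. The examples come from a parity condition that the Albert form of a biquaternion algebra on a threefold imposes on the Picard groups of its ramification divisors. The Noether--Lefschetz theorem is used to violate this condition.
\end{abstract}
\maketitle

\section{Introduction}
A central simple algebra over a field $F$ is \emph{indecomposable} when it is not the tensor product of two central simple $F$-algebras of degree greater than $1$. Suppose that $F$ has characteristic different from $2$. By a theorem of Albert, an algebra of degree $4$ and exponent dividing $2$ is a \emph{biquaternion algebra}, that is, a tensor product of two quaternion algebras. In degree $8$ the decomposition problem is tied to a descent problem. If $A$ has degree $8$ and exponent $2$ and contains a quadratic extension $K$ of $F$, then the centralizer of $K$ is a biquaternion $K$-algebra $B$ with trivial corestriction. The field $K$ lies in a quaternion subalgebra of $A$ exactly when $B$ has a \emph{descent} to $F$, by which we mean that $B\simeq B_0\otimes_FK$ for a biquaternion $F$-algebra $B_0$.

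Amitsur, Rowen and Tignol \cite{ART79} discovered that indecomposable algebras of degree $8$ and exponent $2$ exist, and Karpenko \cite{Kar98} later detected such algebras by torsion in Chow groups. Barry \cite{Bar14} studied how small their centers can be. He showed that there are none when the $u$-invariant of the center is at most $8$. Using Chow group computations of Merkurjev, he produced examples over a field of $2$-cohomological dimension $3$, and over $\mathbb M(t)$ for a field $\mathbb M$ of $u$-invariant $8$. Both fields are built from infinite towers of function fields of quadrics. Descent and decomposability in characteristic $2$ are studied in \cite{LL26} and \cite{QT26}.

For function fields of complex varieties these results leave a gap. Barry's theorem on the $u$-invariant excludes varieties of dimension at most $3$. In the other direction, the triquadratic example over $\C(x,y)$ of Elman, Lam, Tignol and Wadsworth \cite[(5.8)]{ELTW83} yields an indecomposable algebra once three more variables are adjoined, by the method of \cite{ART79} and \cite{Tig87}. To our knowledge this is the smallest dimension reached so far, and the case of fourfolds, in particular that of $\C(x_1,x_2,x_3,x_4)$, was open. The purpose of this article is to settle it, together with the descent problem for threefolds.

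\subsection*{Statement of main results}
In the three theorems below, $k$ is an algebraically closed field of characteristic zero. A \emph{function field in $d$ variables} is a finitely generated extension of $k$ of transcendence degree $d$.

\begin{theorem}\label{thmA}
For a function field $F$ in $d$ variables over $k$, the following are equivalent:
\begin{itemize}
\item[(i)] there is an indecomposable algebra of degree $8$ and exponent $2$ over $F$;
\item[(ii)] some central division algebra of exponent $2$ over $F$ is not a tensor product of quaternion algebras;
\item[(iii)] $d\geq 4$.
\end{itemize}
\end{theorem}

For decompositions in which one factor must contain a prescribed quadratic extension, the threshold is lower by one.

\begin{theorem}\label{thmB}
Let $F$ be a function field in $d$ variables over $k$. There is a central division $F$-algebra of exponent $2$ containing a quadratic extension of $F$ that lies in no quaternion subalgebra if and only if $d\geq 3$. In that case the algebra can be chosen of degree $8$.
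\end{theorem}

The assertions for small $d$ follow from \cite{Bar14}. The existence assertions are new, and both are deduced from the following example.

\begin{theorem}\label{thmC}
Let $F=k(r,s,t)$, let $a=(t^2-r)^2-s$ and let $K=F(\sqrt a)$. There are polynomials $p_1,p_2\in k[r,s,t]$ such that the biquaternion algebra
\begin{equation}\label{eqB}
B=\bigl(s,\ (t^3+\sqrt a)\,p_1\bigr)_K\otimes_K\bigl((1-s)(t^6-a),\ (t^2-r+\sqrt a)\,p_2\bigr)_K
\end{equation}
has trivial corestriction and no descent to $F$.
\end{theorem}

For $k=\C$, the polynomial $p_i$ is the equation of a very general surface of large bidegree $(m_i,m_i)$ in $\PP^1\times\PP^2$, with $m_1$ odd and $m_2$ even.

No discrete valuation of $F/k$ detects the failure of descent (Remark \ref{remlocal}), so the proof has to be global. We attach a divisor $Z$ to the Albert form of a biquaternion algebra on a threefold. On each smooth ramification divisor $D$, the class of $Z+D$ is then congruent modulo $2$ to a sum of curves of a special kind (Proposition \ref{propobs}). For a descent of \eqref{eqB} and the surface $D=\{p_i=0\}$, the Noether--Lefschetz theorem forces these curves to have even degree. The degree of $Z$ would therefore have the parity of both $m_1$ and $m_2$.

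The idea of bounding the index of a Brauer class from below by Hodge theory goes back to Kresch \cite{Kre03}, and was developed for unramified classes by Hotchkiss \cite{Hot22} and by de Jong and Perry \cite{dJP22}. Our analysis of ramification in codimension two is in the spirit of Saltman \cite{Sal97}. The passage from Theorem \ref{thmC} to an indecomposable algebra in one more variable is due to Tignol \cite{Tig87} and is also used in \cite{Bar14}. We do not treat positive characteristic, because the geometric results we rely on, Theorems \ref{thmRS} and \ref{thmMP}, are stated in characteristic zero.

\section{Notations and preliminaries}
From now on all fields have characteristic zero, and $k$ is algebraically closed. For quadratic forms we refer to \cite{Lam05}, and for Brauer groups and their residues to \cite{CTS21}.

We write $\Br_2(F)$ additively, $d(\varphi)$ for the signed discriminant of a form $\varphi$, and $e_2\colon I^2F\to\Br_2(F)$ for the Clifford invariant. We put $\pf{x}=\langle 1,-x\rangle$ and $\pf{x,y}=\pf{x}\otimes\pf{y}$. A Brauer class is a sum of $m$ quaternion classes if and only if it equals $e_2(\varphi)$ for a form $\varphi\in I^2F$ of dimension $2m+2$. For $m=2$, such a form is an \emph{Albert form} of the corresponding biquaternion algebra. It is isotropic if and only if the algebra is not a division algebra.

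Let $v$ be a discrete valuation on $F$ with uniformizer $\pi$ and residue field $\kappa$ of characteristic zero. We denote by $\partial_v\colon\Br_2(F)\to\kappa^\times/\kappa^{\times2}$ the residue map. Every form can be written $\varphi\simeq\varphi_0\perp\pi\varphi_1$, where $\varphi_0$ and $\varphi_1$ are diagonal with unit entries. The Witt class of the reduction $\overline{\varphi}_1$ is the \emph{second residue} of $\varphi$ with respect to $\pi$. If $\varphi\in I^2F$, then $\varphi_0$ and $\varphi_1$ have even dimension, and the identity $\varphi=(\varphi_0+\varphi_1)-\pf{\pi}\varphi_1$ in the Witt ring gives
\begin{equation}\label{eqres}
e_2(\varphi)=e_2(\varphi_0\perp\varphi_1)+(d(\varphi_1),\pi),\qquad \partial_v\,e_2(\varphi)=d(\overline{\varphi}_1).
\end{equation}

In the next two lemmas $K=F(\sqrt a)$ is a quadratic field extension, and $B$ is a biquaternion $K$-algebra with trivial corestriction and no descent to $F$. By \cite[(4.6)]{Ara75} we may fix $\beta\in\Br_2(F)$ with $\beta_K=[B]$.

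\begin{lemma}\label{lmext}
Let $F'/F$ be a finitely generated purely transcendental extension, or a finite extension of odd degree. Then $B\otimes_FF'$ has no descent to $F'$.
\end{lemma}
\begin{proof}
The odd degree case follows from \cite[Propositions 4.4 and 4.7]{Bar14}. In the other case we may assume $F'=F(y)$. Suppose that $(b_1,b_2)\otimes(b_3,b_4)$ is a descent, with $b_j\in F(y)^\times$. Specializing $y$ to an element of $F$ which is neither a zero nor a pole of any $b_j$ gives a descent of $B$.
\end{proof}

The second part of the next lemma is a form of \cite[Proposition 2.10]{Tig87}. We include a short proof.

\begin{lemma}\label{lmlaurent}
\begin{itemize}
\item[(1)] The division algebra $A$ of class $\beta$ has degree $8$ and contains $K$, and $K$ lies in no quaternion subalgebra of $A$.
\item[(2)] For every field $L$ with $F(u)\subset L\subset F((u))$, the division $L$-algebra of class $\beta+(a,u)$ is indecomposable of degree $8$ and exponent $2$.
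\end{itemize}
\end{lemma}
\begin{proof}
(1) The index of $\beta$ divides $8$, since that of $\beta_K$ divides $4$. If it divided $4$, Albert's theorem would provide a descent of $B$. So the index is $8$ and drops over $K$, which means that $K$ embeds in $A$. If $K$ were in a quaternion subalgebra, the centralizer of that subalgebra would be a descent of $B$.

(2) Again the index divides $8$. By Albert's theorem it is enough to show that $\beta+(a,u)$ is not a sum of three quaternion classes over $F((u))$. Suppose it is. Then it equals $e_2(q)$ for an $8$-dimensional form $q\in I^2F((u))$. Write $q\simeq q_0\perp uq_1$ with $q_0,q_1$ defined over $F$. By \eqref{eqres} we have $d(q_1)=a$ and $e_2(q_0\perp q_1)=\beta$. Then also $d(q_0)=a$, so $q_0$ and $q_1$ both have positive dimension. Choose $b\in F^\times$ such that $q_0\perp bq_1$ is isotropic. This form lies in $I^2F$, has Clifford invariant $\beta+(a,b)$, and is Witt equivalent to a form of dimension $6$. Hence $\beta+(a,b)$ is the class of a biquaternion algebra, which is a descent of $B$.
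\end{proof}

We shall need two results from algebraic geometry. The first is the Noether--Lefschetz theorem for divisor class groups.

\begin{theorem}[Ravindra--Srinivas {\cite[Theorem 1]{RS09}}]\label{thmRS}
Let $W$ be a normal complex projective threefold with canonical sheaf $K_W$, and let $f\colon W\to\PP^N$ be a morphism such that $f^*\OO(1)$ is ample and $(f_*K_W)(1)$ is globally generated. For a very general hyperplane $H$, the restriction map $\Cl(W)\to\Cl(f^{-1}(H))$ is an isomorphism.
\end{theorem}

The second will let us pass from $\C$ to an arbitrary $k$, such as $\overline\Q$. It is due to Andr\'e \cite{And96}; we use the form given by Maulik and Poonen.

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 3.6]{MP12}}]\label{thmMP}
Let $\mathcal Y\to U$ be a smooth projective morphism, where $U$ is an irreducible $k$-variety with geometric generic point $\bar\eta$. There is a point $b\in U(k)$ for which the specialization map of N\'eron--Severi groups $\NS(\mathcal Y_{\bar\eta})\to\NS(\mathcal Y_b)$ is an isomorphism.
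\end{theorem}

\section{Albert forms on threefolds}
We begin with a computation in two variables.

\begin{lemma}\label{lmlocal}
Let $\kappa$ be a field with $\Br(\kappa)=0$ and let $c\in\kappa^\times$ be a nonsquare. Let $R=\kappa[[x,y]]$, with field of fractions $L$, and let $\psi\in I^2L$ be a form of dimension $6$. Suppose that the second residue of $\psi$ vanishes at every height one prime of $R$ other than $(x)$, and that its second residue with respect to $x$ is $\mu\pf{c}$, with $\mu\in\kappa((y))^\times$. Then $\mu$ has even $y$-adic valuation.
\end{lemma}
\begin{proof}
By \eqref{eqres}, the class $e_2(\psi)-(c,x)$ is unramified at all height one primes of $R$. By purity for regular rings of dimension two, it comes from $\Br(R)$, and $\Br(R)=\Br(\kappa)=0$ because $R$ is complete; see \cite{AG60}. Thus $e_2(\psi)=(c,x)$. The Albert form $\psi$ is therefore isotropic, and it is Witt equivalent to $\lambda\pf{c,x}$ for some $\lambda\in L^\times$. As $R$ is factorial and $-x$ is a similarity factor of $\pf{c,x}$, we may take for $\lambda$ a unit times a product of pairwise nonassociate prime elements, none of them associate to $x$.

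Let $g$ be one of these prime elements. The normalization of $R/(g)$ has the form $\kappa'[[\tau]]$ with $\kappa'/\kappa$ finite, and
\[
v_y\bigl(g(0,y)\bigr)=\dim_\kappa R/(g,x)=[\kappa':\kappa]\cdot v_\tau(x).
\]
Since the second residue of $\psi$ at $(g)$ vanishes, the algebra $(c,x)$ splits over $\kappa'((\tau))$. Hence either $v_\tau(x)$ is even, or $c$ is a square in $\kappa'$ and $[\kappa':\kappa]$ is even. In both cases $v_y(g(0,y))$ is even. It follows that $v_y(\lambda(0,y))$ is even.

Comparing second residues at $(x)$, we find $\mu\pf{c}\simeq-\lambda(0,y)\pf{c}$. The values of $\pf{c}$ over $\kappa((y))$ have even valuation, because $c$ is not a square in $\kappa$. So $v_y(\mu)$ is even.
\end{proof}

Now let $X$ be a smooth irreducible threefold over $k$ and $F=k(X)$. For a prime divisor $V\subset X$ we write $v_V$ for its valuation and $\partial_V$ for its residue map.

\begin{dfn}\label{defsep}
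Let $\gamma\in\Br_2(F)$, let $D\subset X$ be a smooth prime divisor and let $C\subset D$ be an irreducible curve. We call $C$ \emph{separating} for $(\gamma,D)$ if there are units $c,g_1,\dots,g_l$ in the local ring $\OO_{X,C}$ such that, modulo squares:
\begin{itemize}
\item[(a)] $\partial_D\gamma=c|_D$;
\item[(b)] for each prime divisor $V\neq D$ containing $C$, the residue $\partial_V\gamma$ lies in the group generated by the $g_j|_V$;
\item[(c)] $c|_C$ does not lie in the group generated by the $g_j|_C$.
\end{itemize}
\end{dfn}

The divisors $V$ in (b) may be singular and may meet $D$ in any manner. This matters because we shall have no control over most of the ramification divisors of a hypothetical descent, only over their residues.

\begin{proposition}\label{propobs}
Let $\gamma\in\Br_2(F)$ be the class of a biquaternion algebra. There is a divisor $Z$ on $X$ with the following property. For every smooth prime divisor $D\subset X$, the class $(Z+D)|_D\in\Pic(D)$ is represented by a divisor in which every curve separating for $(\gamma,D)$ has even coefficient.
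\end{proposition}
\begin{proof}
Fix a diagonal Albert form $\varphi$ with $e_2(\varphi)=\gamma$. For a prime divisor $V$, the number of entries of $\varphi$ with odd valuation at $V$ is $0$, $2$, $4$ or $6$. Put $\varepsilon_V=0$ in the first two cases and $\varepsilon_V=1$ in the last two, and let
\[
Z=\sum_V\varepsilon_VV.
\]
This is a finite sum. If $f\in F^\times$ satisfies $v_V(f)=\varepsilon_V$ and $\pi_V$ is a uniformizer at $V$, then by \eqref{eqres}
\begin{equation}\label{eqside}
f\varphi\simeq\psi_0\perp\pi_V\psi_1,\qquad \dim\psi_1\in\{0,2\},\qquad d(\overline\psi_1)=\partial_V\gamma,
\end{equation}
where the entries of $\psi_0$ and $\psi_1$ are units at $V$.

Let $D$ be a smooth prime divisor. Choose $f,\pi\in F^\times$ with $v_D(f)=\varepsilon_D$ and $v_D(\pi)=1$. By \eqref{eqside}, the second residue of $f\varphi$ with respect to $\pi$ is $\mu\pf{\partial_D\gamma}$ for some $\mu\in k(D)^\times$. Neither $Z-\dv f$ nor $D-\dv\pi$ has $D$ as a component, so we may form the divisor
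\[
\Theta=\dv\mu+(Z-\dv f)|_D+(D-\dv\pi)|_D
\]
on $D$. It represents $(Z+D)|_D$.

Let $C$ be a separating curve, with $c,g_1,\dots,g_l$ as in Definition \ref{defsep}, and put $\OO=\OO_{X,C}$. Let $f_C$ and $x$ be equations of $Z$ and $D$ in $\OO$, and set $\psi=f_C\varphi$. The second residue of $\psi$ at $D$ with respect to $x$ is $\mu_C\pf{c|_D}$, where
\[
\mu_C=\mu\cdot\frac{f_C}{f}\Big|_D\cdot\frac{x}{\pi}\Big|_D .
\]
The order of $\mu_C$ along $C$ is the coefficient of $C$ in $\Theta$. We must show that it is even.

As $D$ is smooth, $x$ is part of a regular system of parameters $x,y$ of $\OO$. We identify the completion of $\OO$ with $k(C)[[x,y]]$. Let $\kappa$ be obtained from $k(C)$ by adjoining square roots of all the $g_j|_C$, and let $R=\kappa[[x,y]]\supset\OO$. Tsen's theorem gives $\Br(\kappa)=0$, and by condition (c) the element $c|_C$ is not a square in $\kappa$. In $R$, each $g_j$ is a square, and $c$ is $c|_C$ times a square.

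Let $\mathfrak p\neq(x)$ be a height one prime of $R$. If $\mathfrak p\cap\OO=0$, the entries of $\psi$ are units at $\mathfrak p$, and the second residue there vanishes. Otherwise, since $x\notin\mathfrak p$, the ideal $\mathfrak p\cap\OO$ corresponds to a prime divisor $V\neq D$ containing $C$. We have $v_V(f_C)=\varepsilon_V$, so \eqref{eqside} applies to $\psi$. The second residue of $\psi$ at $\mathfrak p$ is thus either zero or similar to the extension of $\overline\psi_1$ to the residue field of $\mathfrak p$. By condition (b), the discriminant of $\overline\psi_1$ becomes a square in that field. Since $\dim\psi_1\in\{0,2\}$, the second residue vanishes in this case too.

Lemma \ref{lmlocal} now applies to $\psi$, and shows that $\mu_C$ has even order along $C$.
\end{proof}

\section{Admissible surfaces in $\PP^1\times\PP^2$}\label{secadm}
In this section $X=\PP^1\times\PP^2$, with affine coordinates $t$ on $\PP^1$ and $r,s$ on $\PP^2$. We put $E=k(r,s)$ and $F=E(t)=k(X)$. The \emph{degree} of a divisor on $X$ is the degree of its restriction to the generic fibre $\PP^1_E$ of $X\to\PP^2$. Thus $\OO(m,m')$ has degree $m$. Let
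\[
a=(t^2-r)^2-s,\qquad n=t^6-a,\qquad a_1=s,\qquad a_2=(1-s)\,n,
\]
and let
\[
\mathcal C=\{a_1,\ aa_1,\ a_2,\ aa_2\}.
\]
The polynomials $a$ and $n$ are irreducible, as they have degree one in $s$ with leading coefficient $\pm1$. In particular $a,a_1,a_2$ are independent modulo squares in $F$.

Let $\Sigma\subset X$ be the union of the closures of the surfaces $a=0$, $n=0$, $s=0$, $s=1$, and of the product of $\PP^1$ with the line at infinity of $\PP^2$. These five prime divisors have degrees $4,6,0,0,0$. The functions $a,a_1,a_2$ have even valuation along every other prime divisor, including $t=\infty$. Hence, in the local ring of any point outside $\Sigma$, each of them is a unit times a square. They therefore have well-defined restrictions, modulo squares, to every irreducible subvariety not contained in $\Sigma$.

For $c\in\mathcal C$, let $\rho_c\colon X_c\to X$ be the normalization of $X$ in $F(\sqrt c)$. It is \'etale over $X\setminus\Sigma$.

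\begin{lemma}\label{lmeven}
For $c\in\mathcal C$, the direct image on $X$ of any Weil divisor of $X_c$ has even degree.
\end{lemma}
\begin{proof}
We have to show that the function field $F(\sqrt c)/E$ has no place of odd degree. As a polynomial in $t$, the element $c$ has even degree, and its leading coefficient $s$ or $1-s$ is not a square in $E$. So the place above $t=\infty$ has degree $2$. It remains to see that $c(\theta)$ is neither zero nor a square when $\theta$ lies in an odd degree extension $E'$ of $E$.

Write $c=\pi c'$, where $\pi$ is the leading coefficient and $c'$ is monic in $t$. The $\pi$-adic valuation of $E$ has residue field $k(r)$, and the reduction of $c'$ has no irreducible factor of odd degree over $k(r)$. Indeed, for $\pi=s$ the reduction is $1$ or $(t^2-r)^2$. For $\pi=1-s$ the reductions of $a$ and $n$ are
\[
(t^2-r-1)(t^2-r+1)\qquad\text{and}\qquad t^6+1-(t^2-r)^2,
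\]
and the last polynomial is irreducible because $t^6+1$ is not a square in $k(t)$.

Since $[E':E]$ is odd, there is a normalized discrete valuation $w$ of $E'$ above the $\pi$-adic valuation with odd ramification index and odd residue degree. If $w(\theta)\geq0$, then $c'(\theta)$ is a unit by the previous paragraph. If $w(\theta)<0$, then $w(c'(\theta))=\deg(c')\,w(\theta)$ is even. In both cases $w(c(\theta))$ is an odd integer.
\end{proof}

\begin{dfn}
A smooth irreducible ample surface $D\subset X$, not contained in $\Sigma$, is \emph{admissible} if:
\begin{itemize}
\item[(1)] the restriction map $\Pic(X)\to\Pic(D)$ is an isomorphism, which we use to define the degree of a divisor on $D$;
\item[(2)] an irreducible curve $C\subset D$ has even degree whenever it is contained in $\Sigma$, or some $c\in\mathcal C$ restricts to a square on $C$.
\end{itemize}
\end{dfn}

\begin{proposition}\label{propadm}
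For all sufficiently large $m$, every dense open subset of the linear system $|\OO(m,m)|$ contains an admissible surface defined over $k$. If $k=\C$, a very general member is admissible.
\end{proposition}
\begin{proof}
The varieties $X$, $X_c$ and $\Sigma$ are defined over $\overline\Q$. Embed $X$ in $\PP^N$ by $\OO(m,m)$. For $m$ large, the sheaves $K_X\otimes\OO(m,m)$ and $(\rho_{c*}K_{X_c})\otimes\OO(m,m)$ are globally generated. Then Theorem \ref{thmRS} applies, over $\C$, to $X\to\PP^N$ and to the four finite morphisms $X_c\to X\to\PP^N$.

By Bertini's theorems \cite{Jou83}, resolution of singularities and generic smoothness, there is a dense open subset $U\subset|\OO(m,m)|$, defined over $\overline\Q$, with the following properties. The universal surface $\mathcal D\to U$ is smooth. Each geometric fibre $D=\mathcal D_b$ is irreducible, meets each component of $\Sigma$ in an integral curve, and has integral normal preimage $D_c=\rho_c^{-1}(D)$ for every $c\in\mathcal C$. Finally, there are smooth projective families $\mathcal Y_c\to U$ and $U$-morphisms $\mathcal Y_c\to\mathcal D\times_XX_c$ which restrict to resolutions $\mathcal Y_{c,b}\to D_c$ on all geometric fibres. Note that $\Pic(D)=\NS(D)$, because $H^1(D,\OO_D)=0$.

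Consider the following condition on a geometric point $b$ of $U$.
\begin{itemize}
\item[(P)] The map $\Pic(X)\to\NS(\mathcal D_b)$ is an isomorphism, and for each $c\in\mathcal C$ the image of the direct image map $\NS(\mathcal Y_{c,b})\to\NS(\mathcal D_b)$ consists of classes of even degree.
\end{itemize}
It implies that $D=\mathcal D_b$ is admissible. Indeed, a curve in $D\cap\Sigma$ is the restriction of a component of $\Sigma$, so it has even degree. If $C\not\subset\Sigma$ and $c$ is a square on $C$, then $C$ is the birational image of a curve on $D_c$, hence of a curve on $\mathcal Y_{c,b}$.

Let $b\in U(\C)$ be very general. Theorem \ref{thmRS} gives the first half of (P), and shows that every class in $\Cl(D_c)$ is the restriction of a Weil divisor $W$ of $X_c$. By the projection formula, its direct image on $D$ is the restriction of $\rho_{c*}W$, which has even degree by Lemma \ref{lmeven}. Thus (P) holds at $b$, and the last assertion is proved.

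A very general complex point lies over the generic point of the $\overline\Q$-variety $U$, and N\'eron--Severi groups do not change under extensions of algebraically closed fields. So (P) holds at the geometric generic point of $U$, and hence at that of $U_k$. Now apply Theorem \ref{thmMP} to the fibre product of $\mathcal D$ and the four $\mathcal Y_c$, over any given dense open subset of $U_k$. At the resulting $k$-point $b$, specialization is an isomorphism on the N\'eron--Severi group of the product. It is then an isomorphism for each factor, whose N\'eron--Severi group is a direct summand compatibly with specialization. As specialization commutes with restriction and with direct images \cite[\S20.3]{Ful98}, condition (P) holds at $b$.
\end{proof}

\section{Proofs of the main statements}
\subsection{Proof of Theorem \ref{thmC}}
We keep the notation of Section \ref{secadm}. Put $z_1=t^3+\sqrt a$ and $z_2=t^2-r+\sqrt a$, so that
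\[
B=(a_1,z_1p_1)\otimes(a_2,z_2p_2),\qquad N_{K/F}(z_1)=n,\qquad N_{K/F}(z_2)=s.
\]
For any $p_1,p_2\in F^\times$, the projection formula gives
\[
\cor_{K/F}[B]=(s,n)+((1-s)n,s)=(1-s,s)=0.
\]

\emph{Choice of $p_1$ and $p_2$.} Let $X'$ be the normalization of $X$ in $F(\sqrt a,\sqrt{a_1},\sqrt{a_2})$. It is an irreducible cover of degree $8$, \'etale over $X\setminus\Sigma$. Take $m_1$ odd and $m_2$ even, both large. By Proposition \ref{propadm} and Bertini's irreducibility theorem, there is an admissible $D_1\in|\OO(m_1,m_1)|$ whose preimage in $X'$ is irreducible. For the same reasons, there is an admissible $D_2\in|\OO(m_2,m_2)|$ such that $C_0=D_1\cap D_2$ is an irreducible curve, not contained in $\Sigma$, with irreducible preimage in $X'$. The last condition means that
\begin{equation}\label{eqindep}
a,\ a_1,\ a_2\ \text{ are independent modulo squares on } C_0 .
\end{equation}
Let $p_i\in k[r,s,t]$ be an affine equation of $D_i$. It has degree $m_i$ in $t$.

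Suppose that $B$ has a descent, and let $\gamma\in\Br_2(F)$ be its class.

\emph{The residues of $\gamma$.} Let $V\not\subset\Sigma$ be a prime divisor and $w$ an extension of $v_V$ to $K$. Since $v_V(a)$ is even, $w$ is unramified over $v_V$, with residue field $k(V)(\sqrt{a|_V})$. Thus $\partial_w[B]$ is the image of $\partial_V\gamma$ in the square class group of this field.

If $V$ is the divisor $t=\infty$, then
\[
w(a_1)=0,\quad w(a_2)=-6,\quad w(z_1p_1)=-3-m_1,\quad w(z_2p_2)=\pm2-m_2 .
\]
All four are even, so $\partial_w[B]=1$. For every other $V\not\subset\Sigma$, the $a_i$ are units at $w$, and so are the $z_i$, being integral with unit norm. Hence $\partial_w[B]=1$ if $V\neq D_1,D_2$, and $\partial_w[B]=a_i$ if $V=D_i$. We conclude that
\begin{equation}\label{eqgamma}
\begin{aligned}
\partial_V\gamma&\in\{1,\ a|_V\} &&\text{for } V\not\subset\Sigma\cup D_1\cup D_2,\\
\partial_{D_i}\gamma&=c_i|_{D_i} &&\text{for some } c_i\in\{a_i,aa_i\}.
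\end{aligned}
\end{equation}

\emph{The contradiction.} Let $\{i,j\}=\{1,2\}$, and let $C\subset D_i$ be an irreducible curve of odd degree. We claim that $C$ is separating for $(\gamma,D_i)$. Since $D_i$ is admissible, $C$ is not contained in $\Sigma$, and neither $a_i$ nor $aa_i$ is a square on $C$. After multiplication by squares we may regard $a,a_1,a_2$ as units of $\OO_{X,C}$, and \eqref{eqgamma} covers all prime divisors containing $C$. If $C\neq C_0$, then $D_j$ does not contain $C$, and Definition \ref{defsep} is satisfied with $c=c_i$ and $g_1=a$. If $C=C_0$, it is satisfied with $c=c_i$, $g_1=a$ and $g_2=a_j$, by \eqref{eqindep}. This proves the claim.

Let $Z$ be the divisor attached to $\gamma$ by Proposition \ref{propobs}. By the claim, $(Z+D_i)|_{D_i}$ is represented by a divisor in which every curve of odd degree has even coefficient. Therefore
\[
\deg Z+m_i\equiv0\pmod 2\qquad\text{for } i=1,2.
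\]
This is impossible, since $m_1$ is odd and $m_2$ is even. \qed

\subsection{Proof of Theorem \ref{thmB}}
If $d\leq2$, then $u(F)\leq4$ by the Tsen--Lang theorem. By \cite[Lemma 5.1]{Bar14}, every central division algebra of exponent $2$ over $F$ is then a quaternion algebra.

Let $d\geq3$. Realize $F$ as the function field of an irreducible hypersurface of some degree $e$ in $\PP^{d+1}$. If $e$ is odd, project from a point outside the hypersurface; if $e$ is even, project from one of its smooth points. The resulting rational map to $\PP^d$ has degree $e$ in the first case and $e-1$ in the second. So $F$ is an odd degree extension of a purely transcendental extension of $k(r,s,t)$. By Lemma \ref{lmext}, the algebra $B$ of Theorem \ref{thmC} still has no descent after extension of scalars to $F$. Lemma \ref{lmlaurent}(1) provides the required algebra. \qed

\subsection{Proof of Theorem \ref{thmA}}
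An indecomposable algebra of degree $8$ is a division algebra, so (i) implies (ii).

If $d\leq3$, then $u(F)\leq8$, and by \cite[Lemma 5.1]{Bar14} every class in $\Br_2(F)$ is a sum of three quaternion classes. A division algebra of exponent $2$ is then either a tensor product of three quaternion algebras, or has degree at most $4$ and is covered by Albert's theorem. So (ii) implies (iii).

Let $d\geq4$, and choose local parameters $x_1,\dots,x_d$ at a smooth closed point of a model of $F$. Put $u=x_d$, $y_i=x_i/x_d$ and $F_1=k(y_1,\dots,y_{d-1})$. The completed local ring $k[[x_1,\dots,x_d]]$ embeds in $F_1[[u]]$, whence
\[
F_1(u)\subset F\subset F_1((u)).
\]
Since $d-1\geq3$, Theorem \ref{thmC} and Lemma \ref{lmext} give a biquaternion algebra over a quadratic extension of $F_1$ with trivial corestriction and no descent to $F_1$. Lemma \ref{lmlaurent}(2) now yields (i). \qed

\subsection{A consequence and two remarks}
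The algebra just constructed is also detected by the invariant $\Delta(A)\in H^3(L,\mu_2)/(L^\times)\cdot[A]$ of Garibaldi, Parimala and Tignol \cite[\S11]{GPT09}.

\begin{corollary}
Over $L=k(r,s,t,u)$ there is a division algebra $A$ of degree $8$ and exponent $2$ with $\Delta(A)\neq0$. The group $\CH^2(\SB(A))$ has nonzero torsion, and $A$ stays indecomposable over every odd degree extension of $L$.
\end{corollary}
\begin{proof}
Take $A$ in the class $\beta+(a,u)$, where $\beta_K$ is the class of \eqref{eqB}. Since $B$ has no descent, $\Delta(A)\neq0$ by \cite[Propositions 4.4 and 4.9, Remark 4.10]{Bar14}. The invariant $\Delta(A)$ is represented by the discriminant of a symplectic involution, which vanishes over $L(\SB(A))$. It therefore gives a nonzero torsion element of $\CH^2(\SB(A))$ by Peyre's isomorphism \cite{Pey95}. By restriction and corestriction, $\Delta(A)$ stays nonzero over odd degree extensions, and it vanishes for decomposable algebras \cite[\S11]{GPT09}.
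\end{proof}

\begin{remark}\label{remlocal}
Let $F_v$ be the completion of $F=k(r,s,t)$ at a discrete valuation trivial on $k$. Its residue field has transcendence degree at most $2$ over $k$, hence $u$-invariant at most $4$. Every class in $\Br_2(F_v)$ is therefore a sum of two quaternion classes. So the algebra \eqref{eqB} has a descent over each $F_v$, although it has none over $F$.
\end{remark}

\begin{remark}
By Lemma \ref{lmlaurent}(1), any example as in Theorem \ref{thmC} gives a Brauer class of period $2$ and index $8$ over a function field in three variables. It thus exceeds the bound $\operatorname{ind}\mid\operatorname{per}^{d-1}$ of the period--index conjecture (see \cite{dJP22}). We claim no priority for this by-product. A class of index $8$ alone does not give Theorem \ref{thmC}, which requires a quadratic extension $F(\sqrt a)$ lowering the index of $\beta$ while all the classes $\beta+(a,b)$, $b\in F^\times$, have index $8$.
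\end{remark}

\end{document}
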